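\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ddbar}{i\partial\bar{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sk}{\mathrm{Sk}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Diameter bounds by length and area]{A length-area proof of the diameter bounds for Calabi-Yau degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Li-Tosatti diameter bounds for Ricci-flat K\"ahler metrics on polarized Calabi-Yau degenerations, in which their auxiliary K\"ahler metrics are replaced by one integration by parts and the degree of a curve.
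\end{abstract}
\maketitle

\section{Introduction}
This note concerns the size of a Calabi-Yau manifold, measured in its Ricci-flat metric, as the complex structure degenerates. By a polarized Calabi-Yau degeneration family we mean, as in \cite{LT}, a projective holomorphic submersion $X\to\Delta^*$ onto the punctured disc, with connected $n$-dimensional fibers $X_t$ and trivial relative canonical bundle, which is meromorphic at $0$ and carries a relatively ample line bundle $L$. To such a family Kontsevich-Soibelman \cite{KS} attach a finite complex $\Sk(X)$, the essential skeleton. Only its dimension $m$ matters here, and this is given by formula \eqref{defm} below.

By Yau's theorem \cite{Ya}, each K\"ahler class on $X_t$ contains a unique Ricci-flat K\"ahler metric. The order of growth of the diameter in the class $c_1(L)$ was predicted in \cite{KS} for $m=n$, and was determined for all $m>0$ by Y. Li and Tosatti \cite{LT}. Our purpose is to give a simpler proof of their result:

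\begin{thm}[Li-Tosatti]\label{main}
Let $X\to\Delta^*$ be a polarized Calabi-Yau degeneration family with $m=\dim\Sk(X)>0$, and denote by $\omega_t\in\frac{1}{|\log|t||}c_1(L)|_{X_t}$ the Ricci-flat K\"ahler metric. There is a constant $C>0$ such that, for all sufficiently small $t\neq 0$,
$$C^{-1}\leq\diam(X_t,\omega_t)\leq C.$$
\end{thm}

For $m=0$ the diameter has order $|\log|t||^{-1/2}$ instead, by Rong-Zhang \cite{RZ}. We refer to \cite{LT} for the earlier partial results when $m>0$.

The only previous proof of Theorem \ref{main} that we know is the one in \cite{LT}. Both of its halves rest on an auxiliary K\"ahler metric, assembled from mollified toric potentials along a stratum of the central fiber. The lower bound then needs a cutoff function adapted to this metric, and the segment inequality of Cheeger-Colding \cite{CC}. The upper bound needs a further local model metric, and an average over segments joining pairs of points.

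The proof below constructs no metric and no cutoff function. In Section \ref{sectvol} we write down a map $\Phi_t$ from the unit cube to $X_t$, using logarithmic coordinates. In Section \ref{sectlow} we integrate by parts to bound the energy of an explicit function on $X_t$, which is almost linear on the cube; this gives the lower bound. For the upper bound, the main point is that our coordinates are ratios of linear forms in a projective embedding. The coordinate squares of the cube are therefore mapped into linear sections of $X_t$, and their area is bounded by a degree. In Section \ref{sectup} we conclude that $\Phi_t$ has bounded energy, and the upper bound follows.

We use two classical facts about a compact connected Riemannian manifold $M$ without boundary, of dimension $2n$ and diameter $D$, with $\mathrm{Ric}\geq 0$ and volume measure $\mu$ normalized to have mass $1$. The first is the Bishop-Gromov inequality:
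\begin{equation}\label{BG}
r^{-2n}\mu(B(p,r))\ \text{ is nonincreasing in }r>0,\text{ for every }p\in M.
\end{equation}
The second is the eigenvalue estimate $\lambda_1\geq D^{-2}$ of P. Li and Yau \cite{LY} (the sharp form is $\lambda_1\geq\pi^2D^{-2}$ \cite{ZY}): for $u\in C^\infty(M)$ with mean $\ov{u}$,
\begin{equation}\label{LY}
\int_M(u-\ov{u})^2d\mu\leq D^2\int_M|du|^2d\mu.
\end{equation}

Several ideas are borrowed. The general plan is that of \cite{LT}: work near a deepest stratum of the skeleton, use a test function in the logarithmic variables for the lower bound, and finish the upper bound by volume comparison. The computation of the volume form is due to \cite{KS,BJ}. Intersection numbers were used to bound average lengths by Demailly-Peternell-Schneider \cite{DPS}, and later in \cite{To,RZ,LT}. Our integration by parts is the usual one of Chern-Levine-Nirenberg type \cite{CLN}, the passage from area to energy is the length-area method \cite{Ah}, and the final estimate of a thin shell is a standard way of proving the linear volume growth theorem of Calabi and Yau \cite{Ya2}. Test functions are also used to bound small eigenvalues on degenerating families by Dai-Yoshikawa \cite{DY} and by Cao \cite{Ca}; these papers mainly treat induced metrics, though the latter discusses the Ricci-flat ones as well.

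\section{Volume form asymptotics}\label{sectvol}
In this section we define $\Phi_t$ and compare Lebesgue measure on the cube with the Calabi-Yau measure. We write $\ell=|\log|t||$ and $D_t=\diam(X_t,\omega_t)$. Throughout, $t\neq 0$ is small, the disc $\Delta$ is shrunk when needed, and $C$ stands for positive constants independent of $t$.

We start from the same standard setup as \cite{LT}. A finite base change preserves $m$ and multiplies $\omega_t$ by a constant. By semistable reduction \cite{KKMS} we may thus suppose that $X$ extends to a projective family $\mathfrak{X}\to\Delta$, with $\mathfrak{X}$ smooth and $X_0=\sum_{j\in I}E_j$ a reduced simple normal crossing divisor. Let $\Omega$ be a generator of the direct image of $K_{\mathfrak{X}}$, which is a line bundle on $\Delta$. Then $\Omega$ is a holomorphic $(n+1)$-form with divisor $\sum a_jE_j$, where $\min a_j=0$. The essential skeleton is the part of the dual complex of $X_0$ spanned by the components with $a_j=0$ (see \cite{KS,MN}), so with $E_J=\bigcap_{j\in J}E_j$ we have
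\begin{equation}\label{defm}
m=\max\{|J|-1\ :\ E_J\neq\emptyset\text{ and }a_j=0\text{ for all }j\in J\}.
\end{equation}
Define $\Omega_t$ on $X_t$ by $\Omega=dt\wedge\Omega_t$. Since $\omega_t$ is Ricci-flat, its normalized volume measure is
$$\mu_t=\frac{\omega_t^n}{\int_{X_t}\omega_t^n}=\frac{i^{n^2}\Omega_t\wedge\ov{\Omega_t}}{\int_{X_t}i^{n^2}\Omega_t\wedge\ov{\Omega_t}}.$$

Given a point of $X_0$, label the components through it $E_0,\dots,E_k$, with $a_0\leq\dots\leq a_k$. Take coordinates $z_0,\dots,z_n$ centered there, on a small polydisc, with $E_j=\{z_j=0\}$ for $j\leq k$ and $t=z_0\cdots z_k$. Then $z_1,\dots,z_n$ are coordinates on the part of $X_t$ in this polydisc, and
\begin{equation}\label{local}
\Omega_t=h\,z_0^{a_0}\cdots z_k^{a_k}\,\frac{dz_1\wedge\dots\wedge dz_n}{z_1\cdots z_k},\qquad C^{-1}\leq|h|\leq C.
\end{equation}
On $X_t$ we have $C^{-1}|t|\leq|z_j|\leq C$ for $j\leq k$, and the integral of $r^{2a_j-1}dr$ over this range is $O(\ell)$ if $a_j=0$ and $O(1)$ otherwise. By \eqref{defm}, at most $m$ of $a_1,\dots,a_k$ vanish. Covering $X_0$ by finitely many polydiscs, we recover the well-known bound
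\begin{equation}\label{mass}
\int_{X_t}i^{n^2}\Omega_t\wedge\ov{\Omega_t}\leq C\ell^m.
\end{equation}

From now on we need just one chart, which we choose to be projective. Let $J=\{0,\dots,m\}$ attain the maximum in \eqref{defm}, and let $o\in E_J$ be a point on no other component of $X_0$. Take a relatively very ample line bundle $H$ on $\mathfrak{X}$ such that each $H(-E_j)$ is globally generated. It has sections $Z_0,\dots,Z_n$, with $Z_0(o)\neq 0$, whose ratios
$$z_j=Z_j/Z_0,\qquad 1\leq j\leq n,$$
are as follows: $z_1,\dots,z_m$ are local equations for $E_1,\dots,E_m$ at $o$, and $z_{m+1},\dots,z_n$ restrict to coordinates on $E_J$ centered at $o$. Adding $z_0=t/(z_1\cdots z_m)$, which is a local equation for $E_0$, we get a chart as above, with $k=m$ and $a_0=\dots=a_m=0$. After multiplying $Z_0$ by a small constant, this chart contains a closed polydisc
$$P=\{|z_0|\leq\ve,\ |z_1|\leq 1,\dots,|z_n|\leq 1\}$$
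on which $Z_0\neq 0$. We append further sections so that $Z=[Z_0:\dots:Z_N]$ embeds every $X_t$ in $\mathbb{P}^N$. The intersection numbers $L^n$, $H\cdot L^{n-1}$ and $L\cdot H^{n-1}$ on $X_t$ are positive and independent of $t$.

Let $Q=[0,1]^{2n}$, with coordinates $x_1,y_1,\dots,x_n,y_n$ and Lebesgue measure $\lambda$. Define $\Phi_t:Q\to X_t\cap P$ by
\begin{equation}\label{cube}
z_j=\exp\bigl(-\ell_j(1+x_j)-iy_j\bigr),\qquad
\ell_j=\begin{cases}\ell/(3m),&1\leq j\leq m,\\ 1,&m<j\leq n.\end{cases}
\end{equation}
The remaining coordinate $z_0=t/(z_1\cdots z_m)$ satisfies $|z_0|\leq|t|^{1/3}$. So for small $t$ the map $\Phi_t$ is a well-defined smooth embedding, with image in the interior of $P$, and $1\leq\ell_j\leq\ell$ for all $j$.

\begin{prop}\label{propvol}
For every Borel function $F\geq 0$ on $X_t$,
$$\int_QF\circ\Phi_t\,d\lambda\leq C\int_{X_t}F\,d\mu_t.$$
\end{prop}
\begin{proof}
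On $\Phi_t(Q)$ we have $|z_j|\geq e^{-2}$ for $j>m$, so \eqref{local} gives
$$\Phi_t^*\bigl(i^{n^2}\Omega_t\wedge\ov{\Omega_t}\bigr)=2^n|h\,z_{m+1}\cdots z_n|^2\,\ell_1\cdots\ell_n\,d\lambda\geq C^{-1}\ell^m\,d\lambda.$$
By \eqref{mass} we get $\Phi_t^*\mu_t\geq C^{-1}\lambda$, and $\Phi_t$ is injective.
\end{proof}

\section{Diameter lower bound}\label{sectlow}
Here we apply \eqref{LY} to the smooth function on $X_t$ given by
$$u_t=\frac{1}{\ell}\log\left(1+\frac{|Z_1|^2}{|t|^2|Z|^2}\right),\qquad |Z|^2=\sum_{j=0}^N|Z_j|^2.$$

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $\omega_{\rm FS}=\ddbar\log|Z|^2\in 2\pi c_1(H)$. We have $0\leq u_t\leq 3$, and $-\ddbar u_t\leq\ell^{-1}\omega_{\rm FS}$ because $\log(|t|^2|Z|^2+|Z_1|^2)$ is plurisubharmonic. Integration by parts gives
\begin{equation}\label{energyu}
\begin{split}
\int_{X_t}|du_t|^2_{\omega_t}d\mu_t&=\frac{2n\int_{X_t}u_t\,(-\ddbar u_t)\wedge\omega_t^{n-1}}{\int_{X_t}\omega_t^n}\\
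&\leq\frac{6n\int_{X_t}\omega_{\rm FS}\wedge\omega_t^{n-1}}{\ell\int_{X_t}\omega_t^n}=12\pi n\,\frac{H\cdot L^{n-1}}{L^n}.
\end{split}
\end{equation}
On $\Phi_t(Q)$ we have $1\leq|Z|/|Z_0|\leq C$ and $|z_1|\geq|t|$, so there $\ell u_t=\log|z_1/t|^2+O(1)$. Since $m\geq 1$, formula \eqref{cube} shows that, uniformly on $Q$,
$$u_t\circ\Phi_t=2-\frac{2}{3m}(1+x_1)+O(\ell^{-1}).$$
Thus $u_t\circ\Phi_t$ converges uniformly to a nonconstant function as $t\to 0$, and its distance in $L^2(Q)$ from the constants stays bounded below. By Proposition \ref{propvol}, \eqref{LY} and \eqref{energyu},
\[C^{-1}\leq\int_Q(u_t\circ\Phi_t-\ov{u_t})^2d\lambda\leq C\int_{X_t}(u_t-\ov{u_t})^2d\mu_t\leq CD_t^2.\qedhere\]
\end{proof}

\section{Diameter upper bound}\label{sectup}
We first bound the energy of $\Phi_t$, viewed as a map from the Euclidean cube to $(X_t,\omega_t)$. Its energy density is $|d\Phi_t|^2=\sum_{j=1}^n\bigl(|\partial_{x_j}\Phi_t|^2_{\omega_t}+|\partial_{y_j}\Phi_t|^2_{\omega_t}\bigr)$.

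\begin{prop}\label{propen}
We have $\int_Q|d\Phi_t|^2d\lambda\leq 2n\,L\cdot H^{n-1}$.
\end{prop}
\begin{proof}
Fix $t$ and $j$, and freeze all the variables except $x_j,y_j$. Then $\Phi_t$ maps the resulting square onto a compact piece $S$ of a holomorphic curve, on which $z_j$ ranges over an annular sector $A$ and the other coordinates $z_k$, $1\leq k\leq n$, have constant values $c_k$. We claim that
\begin{equation}\label{area}
\int_S\omega_t\leq\ell^{-1}L\cdot H^{n-1}.
\end{equation}
For $n=1$ this is clear. In general, the $n-1$ hyperplanes $\{Z_k=c_kZ_0\}$ contain $S$, and they cut $X_t$ transversally along $S$ because $z_1,\dots,z_n$ are coordinates on $X_t$ there. By Bertini's theorem, there are arbitrarily small perturbations of these hyperplanes which cut $X_t$ transversally everywhere, hence in smooth compact curves of area exactly $\ell^{-1}L\cdot H^{n-1}$. By the implicit function theorem, these curves contain graphs over $A$ which converge to $S$ in $C^1$ as the perturbation tends to zero. This proves \eqref{area}.

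Now $\Phi_t$ is holomorphic in $\ell_jx_j+iy_j$, so the vectors $\partial_{x_j}\Phi_t$ and $\partial_{y_j}\Phi_t$ are orthogonal, and the first is $\ell_j$ times as long as the second. The area element of $S$ is the product of their lengths. Therefore
$$\int_0^1\!\!\int_0^1\bigl(|\partial_{x_j}\Phi_t|^2_{\omega_t}+|\partial_{y_j}\Phi_t|^2_{\omega_t}\bigr)dx_jdy_j=(\ell_j+\ell_j^{-1})\int_S\omega_t\leq 2\,L\cdot H^{n-1},$$
using $1\leq\ell_j\leq\ell$. It remains to integrate over the frozen variables and sum over $j$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Choose $p,q\in X_t$ at distance $D_t$. Since $\dist(p,\cdot)+\dist(q,\cdot)\geq D_t$, after possibly exchanging $p$ and $q$ the function $f=\dist(p,\Phi_t(\cdot))$ on $Q$ has mean $a\geq D_t/2$. It is Lipschitz, with $|df|\leq|d\Phi_t|$ almost everywhere, so the Poincar\'e inequality on the unit cube and Proposition \ref{propen} give
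$$\int_Q(f-a)^2d\lambda\leq C.$$
By Chebyshev's inequality there is $R>0$, independent of $t$, with $\lambda\{|f-a|<R\}\geq\frac12$. If $a\leq R$, then $D_t\leq 2R$ and we are done. Otherwise we apply Proposition \ref{propvol} to the indicator function of the shell $B(p,a+R)\setminus B(p,a-R)$, and then use \eqref{BG} and $\mu_t(X_t)=1$:
$$C^{-1}\leq\mu_t\bigl(B(p,a+R)\setminus B(p,a-R)\bigr)\leq 1-\left(\frac{a-R}{a+R}\right)^{2n}\leq\frac{4nR}{a+R}\leq\frac{8nR}{D_t}.$$
Hence $D_t\leq C$.
\end{proof}

\end{document}
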